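# A short proof of the $C^1$ regularity at branch points in the two-phase membrane problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shahgholian and Weiss proved that near a branch point of the planar two-phase membrane problem both free boundaries are $C^1$ graphs, uniformly under perturbation of the solution. We give a short proof, valid in every dimension, based on the maximum principle and the Arzelà–Ascoli theorem. It uses no monotonicity formula, no reflection, no classification of global solutions and no regularity theory for the one-phase obstacle problem. We also give a short direct proof that the blow-up hypothesis of their theorem holds at every branch point.

## 1. Introduction

Fix $n\ge2$ and $\lambda_+,\lambda_->0$. Write $x=(x',x_n)$, and let $\nabla'$ and $B'_r$ denote the gradient and the balls in the variable $x'$. A *solution* in a ball $B$ is a function $u\in W^{2,\infty}(B)=C^{1,1}(\overline B)$ such that

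$$
\Delta u=f(u)\quad\text{a.e.},\qquad f(t)=\tfrac{\lambda_+}{2}\chi_{\{t>0\}}-\tfrac{\lambda_-}{2}\chi_{\{t<0\}}. \tag{1}
$$

The function $f$ is nondecreasing. The rescaling $u(z+rx)/r^2$ preserves both the equation and any bound $|D^2u|\le L$. A *branch point* is a point of $\partial\{u>0\}\cap\partial\{u<0\}\cap\{\nabla u=0\}$.

As in [SW], but with $x_n$ in place of $x_1$, let $M^*$ consist of the functions

$$
P(x)=\beta_1\Big(\tfrac{\lambda_+}{4}\max(x_n,0)^2-\tfrac{\lambda_-}{4}\min(x_n-\tau,0)^2\Big)+\beta_2x_n
$$

on $B_1$, where $\tau\in[-1,0]$, $\beta_1,\beta_2\ge0$, $\beta_1+\beta_2>0$, and $\tau=0$ if $\beta_2\ne0$.

**Theorem 1.** *Let $(u_\alpha)_{\alpha\in I}$ be a family of solutions, indexed by a metric space and bounded in $W^{2,\infty}(B_1)$, with $u_\alpha\to u_{\alpha_0}$ in $L^1(B_1)$ as $\alpha\to\alpha_0$. Suppose that $u_{\alpha_0}(r_m\,\cdot)/r_m^2\to P\in M^*$ for some sequence $r_m\downarrow0$.*

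*Then for every $\eta\in(0,1]$ there are $r_0>0$, a neighborhood $N$ of $\alpha_0$, and functions $g_\alpha^\pm\in C^1(B'_{r_0})$ such that, for $\alpha\in N$ and $x\in B_{r_0}$,*

$$
u_\alpha(x)>0\iff x_n>g^+_\alpha(x'),\qquad u_\alpha(x)<0\iff x_n<g^-_\alpha(x').
$$

*The functions $g_\alpha^\pm$ are uniformly bounded, $|\nabla g^\pm_\alpha|\le\eta$, and the gradients $\nabla g_\alpha^\pm$ have a common modulus of continuity.*

Thus, in $B_{r_0}$, the sets $\partial\{u_\alpha>0\}$ and $\partial\{u_\alpha<0\}$ are $C^1$ graphs in the same direction, uniformly in $\alpha\in N$. If $\tau<0$, the second graph misses $B_{r_0}$. The case $n=2$ contains the main theorem of Shahgholian and Weiss [SW, Theorem 4.1].

To apply their theorem at branch points, they quote the following consequence of [SUW1]. It is not needed for Theorem 1, but we prove it as well.

**Theorem 2.** *Let $0$ be a branch point of a solution $u$ in $B_1$. Then, after a rotation and along some sequence $r_m\downarrow0$,*

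$$
u(r_m\,\cdot)/r_m^2\to P_0:=\tfrac{\lambda_+}{4}\max(x_n,0)^2-\tfrac{\lambda_-}{4}\min(x_n,0)^2\quad\text{in }C^1(\overline{B_1}).
$$

*Hence, by Theorem 1, near each branch point the free boundary is the union of two $C^1$ graphs.*

The $W^{2,\infty}$ bound is also a hypothesis in [SW, Theorem 4.1]. Uraltseva [U] showed that every $W^{2,2}$ solution of (1) is locally in $W^{2,\infty}$.

### Previous proofs

The proof in [SW] is two-dimensional. It identifies blow-ups with moving centers by the Alt–Caffarelli–Friedman (ACF) formula [ACF], and controls their rotation by Aleksandrov reflection.

The best result, and the simplest earlier proof that I know, are due to Shahgholian, Uraltseva and Weiss [SUW2]. They treat all dimensions, allow Lipschitz coefficients $\lambda_\pm$, and show that $C^1$ cannot be improved to $C^{1,\mathrm{Dini}}$. Their proof is presented in the book [PSU], which remains the reference in recent work such as [DSS].

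That proof first obtains Lipschitz graphs from a maximum principle, Lemma 3 below. The passage from Lipschitz to $C^1$ then has three cases:

- Near branch points it uses the classification of global solutions from [SUW1], which rests on the ACF and Weiss monotonicity formulas.
- At one-phase points it uses Caffarelli's regularity theory for the obstacle problem [C1, C3].
- Where the gradient is not small it uses the implicit function theorem.

The three cases are then combined to give a uniform modulus of continuity.

### What is new

The theorems are known, and the contribution is the proof. We keep Lemma 3 and replace the whole passage from Lipschitz to $C^1$ by one elementary statement, Proposition 4: *if a solution is monotone in a cone of directions, then the direction of its gradient is uniformly continuous*. All nonzero level sets are then uniformly $C^1$, and the free boundaries are their limits. No types of free boundary points need to be distinguished.

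The idea of enlarging a cone of monotonicity goes back to Caffarelli [C2]. Applying the strong maximum principle in an extremal direction is also familiar from one-dimensional symmetry results such as [BHM]. The observation here is that if the cone cannot be enlarged, the two phases of a limit solution are ruled by lines of different slopes, which is impossible.

Sections 2–4 give the complete proof of Theorem 1 and quote no result about free boundaries. Section 5 proves Theorem 2 from Weiss's identity, which we derive, and the Poincaré inequality on the sphere, which replaces the ACF formula. As in [SW], the coefficients $\lambda_\pm$ are constant. Our modulus of continuity is not explicit.

## 2. A maximum principle

Put $\lambda=\frac12\min(\lambda_+,\lambda_-)$ and $\kappa=\lambda/(2n)$. For $w=\pm u$ the next lemma is the classical nondegeneracy estimate. The third case is from [SUW2], and adapts an argument for the obstacle problem (see [C3]).

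**Lemma 3.** *Let $u$ be a solution in $B_r(y)$, let $\xi\in\mathbb R^n$ be a vector of any length, and let $w$ be one of the functions*

$$
u,\qquad -u,\qquad |u|-\partial_\xi u,
$$

*where $\partial_\xi u=\xi\cdot\nabla u$. If $w\le\kappa r^2$ in $B_r(y)$, then $w(y)\le0$.*

*Proof.* We claim that $\Delta w\ge\lambda$ in the sense of distributions in the open set $D=B_r(y)\cap\{w>0\}$. Near a point of $D$ where $u\ne0$ this is clear, because $\Delta u$ is constant there and $\partial_\xi u$ is harmonic.

A point of $D$ where $u=0$ can occur only in the third case, and then $\partial_\xi u<0$ in a small ball around it. In that ball $f(u)$ is nonincreasing in the direction $\xi$, so

$$
\Delta(-\partial_\xi u)=-\partial_\xi\big(f(u)\big)\ge0 .
$$

Letting $s\to0$ in $\Delta\sqrt{u^2+s^2}\ge u\Delta u/\sqrt{u^2+s^2}$ gives Kato's inequality $\Delta|u|\ge|f(u)|$. Since $\partial_\xi u<0$, we have $u\ne0$ a.e. in the small ball, so $|f(u)|\ge\lambda$ a.e. there. This proves the claim.

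Hence $w-\kappa|x-y|^2$ is subharmonic in $D$. It is continuous on $\overline D$ and nonpositive on $\partial D$, so it is nonpositive in $D$. Therefore $y\notin D$. ∎

## 3. The direction of the gradient is uniformly continuous

Call $u$ *monotone* if $|\nabla'u|\le\partial_nu$ everywhere. Such a function is nondecreasing along every vector of the cone $K=\{\xi:|\xi'|\le\xi_n\}$, and satisfies $|\nabla u|\le2\partial_nu$. Its *slope*

$$
p=\frac{\nabla'u}{\partial_nu},\qquad |p|\le1,
$$

is defined wherever $\nabla u\neq0$.

**Proposition 4.** *For all $\varepsilon,L>0$ there is $\rho=\rho(\varepsilon,L,n,\lambda_\pm)\in(0,1)$ with the following property. If $u$ is a monotone solution in $B_1$ with $|D^2u|\le L$, if $|y|<\rho$, and if $\nabla u(0)$ and $\nabla u(y)$ are nonzero, then $|p(y)-p(0)|\le\varepsilon$.*

*Proof.* Suppose not. Then for each integer $k\ge2$ there is a counterexample $u_k,y_k$ with $|y_k|<k^{-k}$. After a rotation in $x'$, the function $q_k=\partial_1u_k/\partial_nu_k$ satisfies

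$$
|q_k(y_k)-q_k(0)|>\varepsilon .
$$

**Step 1: choice of scale.** Let $J_k(r)\subset[-1,1]$ be the smallest closed interval containing the values of $q_k$ on $B_r\cap\{\nabla u_k\ne0\}$. The intervals

$$
J_k(1)\supset J_k(k^{-1})\supset\dots\supset J_k(k^{-k})
$$

have lengths between $\varepsilon$ and $2$. So for some $s\in\{k^{-1},\dots,k^{-k}\}$ the lengths of $J_k(ks)$ and $J_k(s)$ differ by at most $2/k$.

Replace $u_k$ by $u_k(s\,\cdot)/s^2$ and $y_k$ by $y_k/s$, and redefine $q_k$ and $J_k$ accordingly. Now $u_k$ is a monotone solution in $B_k$ with $|D^2u_k|\le L$, and $y_k\in B_1$. Along a subsequence, the two intervals have the same limit:

$$
J_k(1)\to[a,b]\quad\text{and}\quad J_k(k)\to[a,b],\qquad\text{where } b-a\ge\varepsilon. \tag{2}
$$

**Step 2: the limit.** The function $\partial_1u_k-q_k(y_k)\partial_nu_k$ is $2L$-Lipschitz and vanishes at $y_k$. At the origin it equals $(q_k(0)-q_k(y_k))\,\partial_nu_k(0)$. Hence $\partial_nu_k(0)\le2L/\varepsilon$, and so $\nabla u_k(0)$ is bounded.

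If $u_k$ has no zero in $B_R$, where $R<k$, then $\Delta u_k$ is a constant of modulus at least $\lambda$ there, and $\partial_nu_k$ is harmonic. The divergence theorem and the mean value property give

$$
\frac{\lambda R}{n}\le\frac1{|\partial B_R|}\int_{\partial B_R}|\nabla u_k|\le2\,\partial_nu_k(0)\le\frac{4L}{\varepsilon}.
$$

So for large $k$ each $u_k$ has a zero in a fixed ball. By Arzelà–Ascoli, a subsequence converges in $C^1_{\rm loc}(\mathbb R^n)$ to a monotone function $U$. In each of the *phases* $\Omega^\pm=\{\pm U>0\}$ we have $\Delta U=\pm\lambda_\pm/2$.

Consider

$$
v_a=\partial_1U-a\,\partial_nU,\qquad v_b=b\,\partial_nU-\partial_1U .
$$

These functions are harmonic in each phase. They are nonnegative in all of $\mathbb R^n$, because $J_k(k)\to[a,b]$.

Each phase is connected, though possibly empty. Indeed, $z\in\Omega^\pm$ implies $z\pm K\subset\Omega^\pm$, and any two translates of the convex cone $K$ intersect.

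**Step 3: each of $v_a,v_b$ has a zero in $\Omega^+\cup\Omega^-$.** Suppose that $v_a>0$ wherever $U\ne0$. Then $v_a$ has a positive lower bound on the compact set $\overline{B_2}\cap\{|U|\ge\kappa\}$. Since $v_a\ge0$ everywhere, for a large constant $A>0$ we have

$$
|U|-Av_a<\kappa\quad\text{on }\overline{B_2}.
$$

This strict inequality persists under small perturbations. Thus, for some fixed $a'>a$ and all large $k$,

$$
|u_k|-A(\partial_1u_k-a'\partial_nu_k)<\kappa\quad\text{on }\overline{B_2}.
$$

Apply Lemma 3 with $\xi=A(e_1-a'e_n)$ in the balls $B_1(y)$, $y\in B_1$. It gives $\partial_1u_k\ge a'\partial_nu_k$ in $B_1$. Hence $J_k(1)\subset[a',1]$, contradicting (2). The argument for $v_b$ is the same, with some $b'<b$.

**Step 4: the contradiction.** By the strong maximum principle, $v_a$ vanishes identically in some nonempty phase, and so does $v_b$. These phases are different. Otherwise $(b-a)\partial_nU=v_a+v_b=0$ in that phase, so $\nabla U=0$ there, although $\Delta U\ne0$. Thus both phases are nonempty, and

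$$
\partial_1U=c_\pm\,\partial_nU\ \text{ in }\Omega^\pm,\qquad\text{where }\{c_+,c_-\}=\{a,b\}.
$$

Choose $z_\pm\in\Omega^\pm$ and consider the lines $\gamma_\pm(t)=z_\pm+t(e_1-c_\pm e_n)$. The derivative of $U\circ\gamma_\pm$ vanishes whenever $\gamma_\pm(t)\in\Omega^\pm$. So the set of $t$ with $U(\gamma_\pm(t))=U(z_\pm)$ is open and closed, and hence equals $\mathbb R$. Since $c_+\ne c_-$, we can choose $t$ such that

$$
\gamma_-(t)-\gamma_+(t)=z_--z_++t(c_+-c_-)e_n\in K .
$$

Monotonicity now gives $0>U(\gamma_-(t))\ge U(\gamma_+(t))>0$, a contradiction. ∎

## 4. Proof of Theorem 1

Let $|D^2u_\alpha|\le L$ for all $\alpha$. Under this bound, pointwise or $L^1$ convergence in $B_1$ implies convergence in $C^1(\overline{B_1})$, by Arzelà–Ascoli. So, given $\delta>0$, we can fix first $r=r_m$ and then $N$ such that every $u=u_\alpha(r\,\cdot)/r^2$ with $\alpha\in N$ satisfies

$$
|u-P|+|\nabla u-\nabla P|\le\delta,\qquad |D^2u|\le L\qquad\text{in }B_1. \tag{3}
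$$

We take $\delta$ small, depending only on $\eta,P,n,\lambda_\pm$. As $r$ does not depend on $\alpha$, it suffices to prove the conclusion uniformly for all solutions satisfying (3).

**Monotonicity.** The formula for $P$ shows that $\nabla'P=0$ and $\partial_nP\ge|P|$ in $B_1$. For $\xi=(\xi',1)$ with $|\xi'|\le1/\eta$, it follows that

$$
|u|-\partial_\xi u\le2\delta/\eta\le\kappa/4\quad\text{in }B_1.
$$

Lemma 3, in balls of radius $1/2$, gives $\partial_\xi u\ge|u|$ in $B_{1/2}$. Minimizing over $\xi'$, we get

$$
\partial_nu\ge|u|+\eta^{-1}|\nabla'u|\quad\text{in }B_{1/2}. \tag{4}
$$

In particular $u$ is monotone in $B_{1/2}$.

**The positive phase.** Let $Q=B'_{1/8}\times[-\frac18,\frac18]\subset B_{1/4}$. On the top of $Q$ we have $u\ge t_0:=\frac12P(e_n/8)>0$. If $y$ lies on the bottom of $Q$, then $P\le0$ in $B_{1/8}(y)$. So $u\le\delta\le\kappa/64$ in that ball, and Lemma 3 gives $u(y)\le0$.

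For $0\le t<t_0$ and $x'\in B'_{1/8}$ we can therefore define

$$
g_t(x')=\max\{s\in[-\tfrac18,\tfrac18]:u(x',s)\le t\}.
$$

By monotonicity, $Q\cap\{u>t\}=Q\cap\{x_n>g_t(x')\}$. In particular $g_t\to g_0$ pointwise as $t\downarrow0$.

For $t>0$, (4) gives $\partial_nu\ge t$ on $Q\cap\{u=t\}$. By the implicit function theorem, $g_t$ is $C^1$, with

$$
\nabla g_t(x')=-p(x',g_t(x')),\qquad|\nabla g_t|\le\eta\le 1 .
$$

Let $\varepsilon>0$, and apply Proposition 4 to $16\,u(z+\cdot/4)$ with $z=(x',g_t(x'))$. Since $g_t$ is $1$-Lipschitz, we obtain

$$
|\nabla g_t(x')-\nabla g_t(y')|\le\varepsilon\quad\text{whenever }|x'-y'|<\rho(\varepsilon,L,n,\lambda_\pm)/8. \tag{5}
$$

This estimate is independent of $t$ and $u$. By Arzelà–Ascoli, $g_t\to g_0$ in $C^1$. So $g^+:=g_0$ is $C^1$ and satisfies $|g^+|\le\frac18$, $|\nabla g^+|\le\eta$ and (5).

**The negative phase.** If $\tau=0$, apply the same argument to $-u(x',-x_n)$, with $\lambda_+$ and $\lambda_-$ exchanged.

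If $\tau<0$, then $P\ge0$ in $B_{|\tau|}$, so $-u\le\delta\le\kappa\tau^2/4$ there. Lemma 3 gives $u\ge0$ in $B_{|\tau|/2}$. The negative phase is absent from this ball, and we take $g^-\equiv-1$.

Scaling back by $r$ completes the proof. ∎

## 5. Proof of Theorem 2

Put $u_r=u(r\,\cdot)/r^2$. Since $u(0)=0$ and $\nabla u(0)=0$, some sequence $u_{r_m}$ with $r_m\downarrow0$ converges in $C^1_{\rm loc}(\mathbb R^n)$ to a function $U$ with bounded Hessian. It satisfies (1): this is clear on $\{U\ne0\}$, and $D^2U=0$ a.e. on $\{U=0\}$.

Each $u_r$ takes both signs in $B_{1/2}$, so Lemma 3 gives $\sup_{B_1}(\pm u_r)\ge\kappa/4$. Hence $U$ takes both signs.

**Step 1: $U$ is homogeneous of degree two.** This is Weiss's argument [W]. Let $F(t)=\lambda_+\max(t,0)+\lambda_-\max(-t,0)$ and

$$
W(r)=\int_{B_1}\big(|\nabla u_r|^2+F(u_r)\big)-2\int_{\partial B_1}u_r^2 .
$$

The function $W$ is bounded and locally Lipschitz on $(0,1)$. The derivative $\dot u_r=\partial_ru_r=(x\cdot\nabla u_r-2u_r)/r$ vanishes a.e. on $\{u_r=0\}$. Differentiating and integrating by parts, we find for a.e. $r$ that

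$$
W'(r)=2\int_{B_1}\big(\nabla u_r\cdot\nabla\dot u_r+f(u_r)\dot u_r\big)-4\int_{\partial B_1}u_r\dot u_r=\frac2r\int_{\partial B_1}(x\cdot\nabla u_r-2u_r)^2 .
$$

So $W(0+)$ exists. With $U_r=U(r\,\cdot)/r^2$, it follows for $0<s<t$ that

$$
\int_s^t\frac2r\int_{\partial B_1}(x\cdot\nabla U_r-2U_r)^2\,dr=\lim_{m\to\infty}\big(W(tr_m)-W(sr_m)\big)=0 .
$$

Thus $x\cdot\nabla U=2U$.

**Step 2: after a rotation, $\nabla'U$ is linear.** Let $S=\partial B_1$, and rotate so that the vector $\int_S\nabla U$ is a multiple of $e_n$. Fix $i<n$ and put $v=\partial_iU$. Then $v$ is homogeneous of degree one and $\int_Sv=0$.

Since $f$ is nondecreasing, the difference quotients $v_h=(U(\cdot+he_i)-U)/h$ satisfy $v_h\Delta v_h\ge0$, that is, $\Delta(v_h^2)\ge2|\nabla v_h|^2$. As $v_h\to v$ in $W^{1,2}_{\rm loc}$, we obtain $\Delta(v^2)\ge2|\nabla v|^2$ in the sense of distributions.

Test this with a nonnegative radial function. By homogeneity and $\Delta|x|^2=2n$, the result is

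$$
2n\int_Sv^2\ge2\int_S\big(v^2+|\nabla_Sv|^2\big),\qquad\text{that is,}\qquad\int_S|\nabla_Sv|^2\le(n-1)\int_Sv^2 .
$$

For functions of mean zero, the Poincaré inequality on $S$ is the reverse inequality, with equality only for restrictions of linear functions. (For $n=2$ it is Wirtinger's inequality.) Hence $v$ is linear.

**Step 3: $U=P_0$.** By Step 2, $U(x)-U(0,x_n)$ is a quadratic form. By homogeneity, $U$ therefore agrees with a quadratic form on each half-space $\{\pm x_n>0\}$. So $f(U)=\Delta U$ is a.e. constant on each of them.

Since $U$ takes both signs, we may assume, after a rotation reversing $e_n$ if necessary, that $\pm U>0$ a.e. in $\{\pm x_n>0\}$. Then $U(x',0)=0$ and $\partial_nU(x',0)\ge0$. The latter function is linear in $x'$, so it vanishes. Both quadratic forms are thus multiples of $x_n^2$, and (1) gives $U=P_0$. ∎

## 6. Two complements

**Stability.** In Theorem 1, $g_\alpha^\pm\to g_{\alpha_0}^\pm$ in $C^1$ as $\alpha\to\alpha_0$.

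To see this, use the coordinates of Section 4 and let $x$ be an interior point of $Q$. If $x$ lies above the graph of $g^+_{\alpha_0}$, then $u_\alpha(x)>0$ for $\alpha$ near $\alpha_0$. If $x$ lies below it, then $u_{\alpha_0}\le0$ near $x$, and Lemma 3 gives $u_\alpha(x)\le0$ for $\alpha$ near $\alpha_0$. So $g^+_\alpha\to g^+_{\alpha_0}$ pointwise, and by (5) in $C^1$. The argument for $g^-_\alpha$ is the same.

**Universal constants.** We also recover the uniform statement of [SUW2, PSU] for constant coefficients. Given $L$, there is $\sigma=\sigma(L,n,\lambda_\pm)>0$ with the following property. Let $u$ be a solution in $B_1$ with $|D^2u|\le L$ and $|\nabla u(0)|\le\sigma$ that takes both signs in $B_\sigma$. Then, after a rotation, both free boundaries are $C^1$ graphs in $B_{\sigma/8}$, with a modulus of continuity depending only on $L,n,\lambda_\pm$.

By Section 4 with $\eta=1$, it suffices to show that some rotated $u_r$ with $\sigma\le r\le1$ satisfies (3) for $P=P_0$. If this failed for a sequence $\sigma\to0$, a subsequence of the counterexamples would converge in $C^1$ to a solution $u$ with $u(0)=0$ and $\nabla u(0)=0$. By Lemma 3, $\sup_{B_s}(\pm u)\ge\kappa s^2/4$ for all $s<1$, so $0$ would be a branch point. By Theorem 2, some rotated $u_r$ would satisfy (3) with $\delta/2$. The counterexamples would then eventually satisfy (3) at this fixed scale $r$, a contradiction.
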